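\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Essential divisors on F-blowups and $G$-Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ch\'avez-Mart\'inez, Duarte and Yasuda asked whether every essential divisor over a normal toric variety
appears on its F-blowups of large order. For a tame abelian quotient singularity this asks whether the divisor
appears on the main component of the $G$-Hilbert scheme. We show that the answer is negative in every
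dimension $d\geq4$ and every characteristic. A first counterexample is the terminal singularity
$\frac1{23}(7,12,17,18)$. The failure is typical: for each $d\geq4$, almost every cyclic quotient singularity
of large prime order has essential divisors whose centers on all F-blowups have dimension at most two.
In contrast, we prove that every essential divisor over a tame abelian quotient singularity, of any dimension,
appears on some moduli space of stable $G$-constellations.
\end{abstract}

\maketitle


\section*{\large Introduction}

Some divisors over a singular variety appear on all of its resolutions. They are called essential, and a
canonical modification of the variety can be a resolution, or dominate one, only if it extracts all of them.
We study this condition for two closely related modifications. The first is the $e$-th F-blowup $\FB_e(X)$
of a variety $X$ in positive characteristic, introduced by Yasuda (\cite{Y}) as the universal flattening of
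the $e$-th iterate of Frobenius. The second is the main component of the $G$-Hilbert scheme of a quotient
$X=\A^d/G$ (\cite{Na}). When the order of $G$ is prime to the characteristic, they agree for large $e$
(\cite{Y}, \cite{TY}).

For quotient surfaces the $G$-Hilbert scheme is the minimal resolution (\cite{I}), and Hara (\cite{H}) proved
the same for the F-blowups of large order of any F-regular surface. Some hypothesis is needed, as the rational
double points which are not F-regular show (\cite{HSY}). In higher dimension these modifications are often
singular. Ch\'avez-Mart\'inez, Duarte and Yasuda (\cite{CDY}) asked whether they nevertheless extract every
essential divisor, and studied the problem for normal affine toric varieties. They found a sufficient condition
for a divisor to appear, and gave a positive answer for toric varieties with a crepant resolution, essential
divisors being understood in the sense of Bouvier and Gonzalez-Sprinberg (\cite{BGS}). More recently,
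Ch\'avez-Mart\'inez, Kaijima and Yasuda (\cite{CKY}) studied the dimension of the center of a toric divisor on
the F-blowup. They showed, for instance, that divisors of non-positive discrepancy have centers of positive
dimension for groups of small order in dimensions three to five. See also \cite{Ka} for canonical threefolds.

We answer the question in the negative. We work over an algebraically closed field $\K$. To a simplicial affine
toric variety $X$ we attach in Section 1 a projective birational morphism $Y\rightarrow X$. In positive
characteristic $Y$ dominates every $\FB_e(X)$ and equals it for large $e$. If $X=\A^d/G$ and $|G|$ is
invertible in $\K$, then $Y$ is the main component of the $G$-Hilbert scheme.

\begin{teo}\label{t example}
Let $d\geq4$ and let $X$ be the $d$-dimensional cyclic quotient singularity of type
$\frac1{23}(7,12,17,18,7,\ldots,7)$. Then $X$ is isolated and terminal, and it has an essential divisor whose
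center on $Y$ has codimension two. This divisor appears neither on $Y$, nor on any F-blowup of $X$, nor on
their normalizations.
\end{teo}

Our main result says that most singularities behave in this way, and that the center can be much smaller.

\begin{teo}\label{t almost all}
Fix $d\geq4$, $h\geq1$ and $\varepsilon>0$. For a prime $r$, consider the vectors $a\in\{1,\ldots,r-1\}^d$ such
that the singularity of type $\frac1r(a_1,\ldots,a_d)$ has at least $h$ essential divisors which have
discrepancy less than $-1+\varepsilon$ and whose centers on $Y$ have dimension at most two. The proportion of
these vectors tends to $1$ as $r\rightarrow\infty$.
\end{teo}

The $G$-Hilbert scheme is one of the moduli spaces $\mathcal M_\theta$ of $\theta$-stable $G$-constellations
(\cite{CI}). For generic $\theta$, this space has a component $Y_\theta$ which is projective and birational
over $X$ (\cite{CMT1}). Changing $\theta$ is known to help in particular cases; for example, K\k{e}dzierski
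(\cite{Ke}) obtained in this way Danilov's resolution of the terminal toric threefolds. We show that no
essential divisor is missed by all of these spaces.

\begin{teo}\label{t moduli}
Let $G\subset GL(d,\K)$ be a finite abelian group whose order is invertible in $\K$. For every essential divisor
$E$ over $\A^d/G$ there is a generic $\theta$ such that $E$ appears on $Y_\theta$.
\end{teo}

The proofs are combinatorial. A toric divisor is given by a linear form $w$, and the dimension of its center on
$Y$ counts the independent ties that occur when $w$ is minimized over the monomials of each character. Theorem
\ref{t example} comes from a congruence that forbids one kind of tie. In Section 3 we add variables one at a
time without creating new ties, in a way that survives perturbation of the lattice. Theorem
\ref{t almost all} then follows in Section 4 from the equidistribution of Hecke points. Theorem \ref{t moduli}
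is proved in Section 5 by a multidimensional Euclidean algorithm directed by $w$.


\section{\large The center of a toric divisor}

In this section we translate the problem into a question about lattice points.

We identify $\R^d$ with its dual, write $w(m)=\sum_iw_im_i$, and denote by $e_1,\ldots,e_d$ the standard basis.
Inequalities between vectors are read coordinatewise; in particular, $u>0$ means that \emph{all} coordinates
of $u$ are positive. We put $\N=\Z_{\geq0}$ and $\sigma=\R^d_{\geq0}$.

Let $M\subset\Z^d$ be a sublattice of finite index and $N\supset\Z^d$ its dual. Consider
$$P=\K[x_1,\ldots,x_d],\qquad R=\K[x^m\mid m\in M\cap\N^d],\qquad X=\Spec R.$$
Then $X$ is the toric variety of the cone $\sigma$ in the lattice $N$. If the index of $M$ is invertible in
$\K$, then $X=\A^d/G$ for a diagonal group $G$ with character group $\Z^d/M$, and every abelian quotient as in
theorem \ref{t moduli} has this form. We say that $X$ has type $\frac1r(a_1,\ldots,a_d)$ if
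$N=\Z^d+\Z\frac ar$. A primitive vector $w\in\sigma\cap N$ defines a divisor $E_w$ over $X$, with valuation
$\nu_w(\sum c_mx^m)=\min\{w(m)\mid c_m\neq0\}$. If the $e_i$ are primitive in $N$, the discrepancy of $E_w$ is
$w_1+\cdots+w_d-1$.

A divisor over $X$ \emph{appears} on a proper birational model if its center there has codimension one. The
dimension of the center does not change under normalization. Following Ishii and Koll\'ar (\cite{IK}), we
consider resolutions which are isomorphisms over the smooth locus, and we call an exceptional divisor
\emph{essential} if its center on every resolution is a component of the preimage of the singular locus. Our
varieties are $\Q$-factorial, so these components are divisors.

\begin{defi}
A nonzero $w\in\sigma\cap N$ is irreducible if the only $v\in N$ with $0\leq v\leq w$ are $0$ and $w$.
\end{defi}

The following known fact shows that, for our varieties, the definitions of \cite{IK} and \cite{BGS} give the
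same exceptional divisors.

\begin{pro}\label{p essential}
The essential divisors over $X$ are the $E_w$ such that $w$ is irreducible and does not lie on a coordinate axis.
\end{pro}
\begin{proof}
Let $S$ be the set of points of $N$ in the relative interiors of the singular faces of $\sigma$. By \cite{IK},
Section 3, the essential divisors are the $E_w$ with $w$ minimal in $(S,\leq)$. The irreducible vectors of a
regular face lie on its rays. Hence an irreducible $w$ outside the axes belongs to $S$, and it is minimal.

Conversely, let $w$ be minimal in $S$. Let $\tau$ be the face containing $w$ in its relative interior, with
primitive generators $\rho_i$. Suppose that $w=v+v'$ with $v,v'\in\sigma\cap N$ nonzero. Then $v,v'\notin S$,
so both are integer combinations of the $\rho_i$, and $w\geq\sum\rho_i$. Since $\tau$ is singular, there is a
nonzero point $\sum c_i\rho_i\in N$ with $0\leq c_i<1$. It belongs to $S$, which contradicts the minimality of $w$.
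\end{proof}

The blowup of $X$ at a finite torsion-free $R$-module is the universal proper birational model on which the
pull-back of the module, modulo torsion, is locally free. For a direct sum of modules of rank one, it is the
blowup of the product of fractional ideals isomorphic to the summands. We have $P=\bigoplus P_\chi$, where
$\chi$ runs over $\Z^d/M$ and $P_\chi$ is spanned by the $x^u$ with $u\in\chi\cap\N^d$.

\begin{defi}
We denote by $Y$ the blowup of $X$ at the module $P$.
\end{defi}

If the index of $M$ is invertible in $\K$, then $Y$ is the main component of the $G$-Hilbert scheme: both are
the closure of the general orbits in the scheme of rank $|G|$ quotients of $P$ over $X$. If $\K$ has
characteristic $p$ and $q=p^e$, then $\FB_e(X)$ is the blowup of $X$ at $R^{1/q}$ (\cite{Y}). The next two
lemmas are versions of known descriptions of these varieties (see \cite{Y}, \cite{CMT2}, \cite{CDY},
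\cite{CKY}). We include the short proofs.

\begin{lem}\label{l frobenius}
In positive characteristic, $Y$ dominates $\FB_e(X)$ for all $e$, and $Y=\FB_e(X)$ for large $e$.
\end{lem}
\begin{proof}
The module $R^{1/q}$ has one summand for each class $y+M$ in $\frac1qM/M$, spanned by the $x^{y+m}$ with
$m\in M$ and $y+m\geq0$. This inequality is equivalent to $\lfloor y\rfloor+m\geq0$, so the summand is
isomorphic to $P_\chi$ for $\chi=\lfloor y\rfloor+M$. For large $q$ the lattice $\frac1qM$ meets every
translate of $[0,1)^d$, and then every $\chi$ occurs.
\end{proof}

\begin{defi}
Let $w\in N$ with $w>0$. A vector $u\in\N^d$ is minimal if $w(u)\leq w(u')$ for all $u'\in(u+M)\cap\N^d$.
A tie is a difference $u-u'\in M$ of two minimal vectors.
\end{defi}

Every tie $m$ satisfies $w(m)=0$. If $u$ is minimal, then so is every $u'\in\N^d$ with $u'\leq u$.

\begin{lem}\label{l center}
Let $w\in N$ be primitive with $w>0$. The dimension of the center of $E_w$ on $Y$ is the dimension of the vector
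space spanned by the ties.
\end{lem}
\begin{proof}
Choose a minimal vector $u_\chi$ in each class $\chi$. Let $\Lambda\subset M$ be the semigroup generated by all
the $u-u_\chi$ with $u\in\chi\cap\N^d$. Then $\Spec\K[\Lambda]$ is an affine chart of $Y$. Since $w\geq0$ on
$\Lambda$, the valuation $\nu_w$ is centered on this chart, at the prime ideal spanned by the $x^m$ with
$w(m)>0$. The quotient by this ideal is $\K[\Lambda\cap w^\perp]$. The semigroup $\Lambda\cap w^\perp$ is
generated by the $u-u_\chi$ with $u\in\chi$ minimal, and these span the same space as the ties.
\end{proof}


\section{\large A first example}

In this section we prove theorem \ref{t example}. Let
$$w=\tfrac1{23}(7,12,17,18,7,\ldots,7),\qquad N=\Z^d+\Z w.$$
The singularity is isolated because $23$ is prime and divides none of the weights.

\begin{lem}\label{l irreducible 23}
The vector $w$ is irreducible, and $X$ is terminal.
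\end{lem}
\begin{proof}
Write $[n]\in\{0,\ldots,22\}$ for the residue of $n$ modulo $23$. Since $6\cdot(5,2,-1,3)\equiv(7,12,17,18)$,
the points of $N\cap[0,1)^d$ are
$$v_j=\tfrac1{23}([5j],[2j],[-j],[3j],[5j],\ldots,[5j]),\qquad 0\leq j\leq22.$$
Apart from $v_0=0$ and $v_6=w$, six of them have $[5j]\leq7$. Their first four coordinates, multiplied by $23$, are
\begin{gather*}
(1,5,9,\mathbf{19}),\quad(2,10,\mathbf{18},15),\quad(3,\mathbf{15},4,11),\\
(4,\mathbf{20},13,7),\quad(5,2,\mathbf{22},3),\quad(6,7,8,\mathbf{22}).
\end{gather*}
Each bold entry exceeds the corresponding entry of $(7,12,17,18)$, so $w$ is irreducible.

By the Reid--Tai criterion (\cite{Re}), $X$ is terminal if the coordinates of $v_j$ add up to more than $1$ for
all $j\neq0$. It suffices to have $[2j]+[3j]+[5j]>j$. For $j\leq11$ we have $[2j]=2j$. For $12\leq j\leq15$ we
have $[3j]=3j-23>j$. For $j=16,17$ the sums are $22$ and $32$. For $j\geq18$ we have $[2j]+[3j]=5j-69>j$.
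\end{proof}

\begin{pro}\label{p ties 23}
The ties span a vector space of dimension $d-2$.
\end{pro}
\begin{proof}
Put $\deg u=23\,w(u)$, and let $H\subset\N$ be the semigroup generated by $7,12,17,18$. A vector $u\in\N^d$ is
minimal if and only if $\deg u-23j\notin H$ for all $j\geq1$. The exponents of the following monomials are
therefore not minimal:
$$
\begin{array}{c|ccccccc}
\text{monomial}&x_2x_4&x_3x_4&x_4^3&x_2^5&x_2^3x_3&x_2x_3^2&x_3^3\\ \hline
\text{degree}&30&35&54&60&53&46&51\\
\text{smaller element of $H$ in its class}&7&12&31&14&7&0&28
\end{array}
$$
Hence a minimal $u$ satisfies either $u_4\in\{1,2\}$ and $u_2=u_3=0$, or $u_4=0$ and $u_2+2u_3\leq4$. On minimal
vectors, the linear form
$$\rho(u)=2u_2+4u_3+3u_4$$
thus takes its values in $\{0,2,3,4,6,8\}$. These six numbers are distinct modulo $7$. On the other hand,
$\deg u\equiv6\rho(u)\pmod 7$ for every $u\in\Z^d$. So two minimal vectors of the same degree have the same
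value of $\rho$, and all ties lie in the space $\{w=\rho=0\}$, which has dimension $d-2$.

Since $1,13\notin H$, the vectors of degree $7$, $24$ or $36$ are minimal. This gives the $d-2$ independent ties
$e_1+e_3-2e_2$, $3e_2-2e_4$, and $e_1-e_i$ for $5\leq i\leq d$.
\end{proof}

The divisor $E_w$ is essential by proposition \ref{p essential} and lemma \ref{l irreducible 23}. Its center on
$Y$ has dimension $d-2$ by lemma \ref{l center}, and its center on any F-blowup is an image of this one by lemma
\ref{l frobenius}. This proves theorem \ref{t example}.

\begin{rem}
For $d=16$ the weights add up to $6\cdot23$. So there are also Gorenstein counterexamples.
\end{rem}


\section{\large Small centers}

We now look for examples which persist when the lattice is deformed. In this section $M$ is any lattice of rank
$d\geq2$ in $\R^d$, $N$ is its dual, and $w\in N$ satisfies $w>0$. We write $m=m^+-m^-$ for the decomposition
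of a vector into its positive and negative parts.

\begin{defi}
Let $\Gamma(M,w)$ be the set of $u\in\sigma$ for which there is no $n\in M$ with $w(n)<0$ and $u+n>0$.
A weak tie is a vector $m\in M$ such that $w(m)=0$ and $m^+\in\Gamma(M,w)$.
\end{defi}

If $m$ is a weak tie then $m^-\in\Gamma(M,w)$ as well, because $m^-+n=m^++(n-m)$. If $M\subset\Z^d$, then every
tie $m=u-u'$ is a weak tie, because $m^+\leq u$ is minimal.

\begin{defi}
The pair $(M,w)$ is good if the following conditions hold:
\begin{itemize}
\item[(G1)]The only $v\in N$ with $0\leq v\leq w$ are $0$ and $w$.
\item[(G2)]There is no $m\in M$ with $m\geq0$ and $w(m)=1$.
\item[(G3)]The weak ties span a vector space of dimension at most two.
\end{itemize}
\end{defi}

For $M\subset\Z^d$, conditions (G1) and (G3) imply that $E_w$ is essential and that its center on $Y$ has
dimension at most two. Condition (G2) is needed for the induction. If $D$ is a diagonal matrix with positive
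entries, then $(M,w)$ is good if and only if $(DM,D^{-1}w)$ is good. We will establish three facts:
\begin{itemize}
\item[(1)]There is a good pair in dimension three.
\item[(2)]A small deformation of a good pair is good.
\item[(3)]A good pair in dimension $d$ gives one in dimension $d+1$.
\end{itemize}

\begin{lem}\label{l seed}
Let $w=\frac15(1,1,1)$ and
$$M=\{m\in\Z^3\mid m_1\equiv m_2\equiv m_3\ (\mathrm{mod}\ 4),\ m_1+m_2+m_3\equiv0\ (\mathrm{mod}\ 5)\}.$$
Then $(M,w)$ is good.
\end{lem}
\begin{proof}
Let $v\in N$ with $0\leq v\leq w$. Since $4(e_i-e_j)\in M$, the number $4(v_i-v_j)$ is an integer of absolute
value at most $\frac45$. Hence $v=tw$ with $0\leq t\leq1$. Evaluating at $(3,3,-1)\in M$ gives $t\in\Z$, which
proves (G1). If $m\in M$ and $m_1+m_2+m_3=5$, then every $m_i$ is congruent to $3$ modulo $4$, so some $m_i$ is
negative. This proves (G2). Condition (G3) holds because $w^\perp$ is a plane.
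\end{proof}

\begin{lem}\label{l open}
If $(M,w)$ is good, then $(gM,w\circ g^{-1})$ is good for all $g\in GL(d,\R)$ close enough to the identity.
\end{lem}
\begin{proof}
For $g$ near the identity, a vector violating (G1) or (G2) lies in a fixed bounded set. So it corresponds to
one of finitely many elements of $N$ or $M$. For each of them the violation is a closed condition on $g$ which
fails at the identity. Hence (G1) and (G2) persist.

For each $i$ there is a vector $n^{(i)}\in M$ such that
\begin{equation}\label{e ni}
w(n^{(i)})<0,\qquad n^{(i)}_j>0\quad\text{for all }j\neq i,
\end{equation}
since these inequalities define a nonempty open cone. They also hold for $gn^{(i)}$ and $w\circ g^{-1}$ when $g$
is near the identity. Then every $u\in\Gamma(gM,w\circ g^{-1})$ satisfies $u_i\leq-(gn^{(i)})_i$. It follows
that the weak ties of the new pair have the form $gm$, with $m$ in a fixed finite subset of $M\cap w^\perp$.
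If such an $m$ is not a weak tie of $(M,w)$, then $m^++n>0$ for some $n\in M$ with $w(n)<0$. For $g$ near the
identity we still have $(gm)^++gn>0$, so $gm$ is not a weak tie. Hence (G3) persists.
\end{proof}

To prove (3) we stack copies of $M$ in widely spaced parallel hyperplanes of $\R^{d+1}$. The spacing rules out
weak ties between distant copies, and (G2) allows us to shift neighboring copies so that there are no weak ties
between them either. A slight tilt of the hyperplanes preserves (G1).

\begin{pro}\label{p induction}
If there is a good pair in dimension $d$, then there is a good pair in dimension $d+1$.
\end{pro}
\begin{proof}
Let $(M,w)$ be good. After a diagonal change of coordinates, $w=(1,\ldots,1)$.

\smallskip
\noindent\emph{Step 1: auxiliary vectors.}
Let $\pi:\R^d\rightarrow\R^{d-1}$ forget the first coordinate, and put $M_0=M\cap w^\perp$. Then $\pi(M_0)$ is a
lattice in $\R^{d-1}$. By (G1) the vector $w$ is primitive, so $M=M_0\oplus\Z y$ with $w(y)=-1$. By lemma
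\ref{l open} we may move $y$ slightly inside the hyperplane $w=-1$. By Kronecker's theorem we can do so in such
a way that the positive multiples of $\pi(y)$ are dense in $\R^{d-1}/\pi(M_0)$. Then
$\{\pi(n)\mid n\in M,\ w(n)<0\}$ is dense in $\R^{d-1}$.

Only finitely many $m\in M$ with $w(m)=1$ have all coordinates at least $-1$. So (G2) gives $\delta>0$ such that
\begin{equation}\label{e delta}
\text{every $m\in M$ with $w(m)=1$ has a coordinate less than $-2\delta$.}
\end{equation}
For $2\leq i\leq d$, choose $n^{(i)}\in M$ as in (\ref{e ni}). By density, choose also $s^{(i)}\in M$ with
$$w(s^{(i)})<0,\qquad s^{(i)}_i>-\delta,\qquad s^{(i)}_j>0\ \text{ for }j\neq1,i,\qquad
s^{(i)}_2+\cdots+s^{(i)}_d<0.$$
Take $0<\kappa\leq1$ so small that the linear form
$$\ell(z)=\kappa z_1-z_2-\cdots-z_d=(1+\kappa)z_1-w(z)$$
is positive on all the $s^{(i)}$. By its second expression, $\ell$ is also positive on $n^{(2)},\ldots,n^{(d)}$.
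Finally, take $C\geq1$ which bounds the absolute values of the coordinates of all these vectors, and such that
every translate of $M$ meets $(0,C]^d$.

\smallskip
\noindent\emph{Step 2: the new pair.}
Put $\lambda=(d+2)C$ and $b=(T,-\delta,\ldots,-\delta)\in\R^d$, where $T$ is determined by $w(b)=\lambda+1$.
Choose a real number
$$A>\max\{2\lambda+3dC,\ \ell(b)\}$$
so large that $0$ and $w$ are the only points of $N$ in $[-\lambda/A,1+\lambda/A]^d$. This is possible by (G1).
For $m\in M$ write $\tilde m=(m,\ell(m))\in\R^{d+1}$, and let $\tilde b=(b,\ell(b)-A)$. Define
$$\tilde M=\{\tilde m+j\tilde b\mid m\in M,\ j\in\Z\},\qquad
\tilde w=\Big(1-\frac{\kappa\lambda}A,\ 1+\frac\lambda A,\ldots,1+\frac\lambda A,\ \frac\lambda A\Big).$$
Then $\tilde M$ is a lattice of rank $d+1$ and $\tilde w>0$. A point $\tilde m+j\tilde b=(z,t)\in\R^d\times\R$
satisfies
\begin{equation}\label{e point}
z=m+jb,\qquad t=\ell(z)-jA,\qquad \tilde w(z,t)=w(z)-j\lambda=w(m)+j.
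\end{equation}
In particular, $\tilde w$ belongs to the dual lattice $\tilde N$. We claim that $(\tilde M,\tilde w)$ is good.

\smallskip
\noindent\emph{Step 3: conditions (G1) and (G2).}
Let $(v,c)\in\tilde N$ with $0\leq(v,c)\leq\tilde w$. Its value on $\tilde m$ is $v'(m)$, where
$v'=v+c(\kappa,-1,\ldots,-1)$, so $v'\in N$. Since $0\leq c\leq\lambda/A$, the coordinates of $v'$ lie in
$[-\lambda/A,1+\lambda/A]$. Hence $v'$ is $0$ or $w$. Replacing $(v,c)$ by $\tilde w-(v,c)$ replaces $v'$ by
$w-v'$, so we may assume $v'=0$. Then $0\leq v_1=-c\kappa$, which forces $c=0$ and $v=0$. This proves (G1).

Suppose that the point in (\ref{e point}) satisfies $(z,t)\geq0$ and $\tilde w(z,t)=1$. Then
$0\leq w(z)=1+j\lambda$, so $j\geq0$. The case $j=0$ contradicts (G2) for $(M,w)$. If $j\geq1$, then
$t\leq z_1-jA\leq1+j\lambda-jA<0$, which is absurd. This proves (G2).

\smallskip
\noindent\emph{Step 4: the shape of $\Gamma(\tilde M,\tilde w)$.}
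Every $u\in\Gamma(\tilde M,\tilde w)$ has the following properties:
\begin{itemize}
\item[(a)]$u_i\leq C$ for $2\leq i\leq d$.
\item[(b)]If $u_1>C$, then $u_i<\delta$ for $2\leq i\leq d$.
\item[(c)]$u_{d+1}<A+dC$.
\end{itemize}
Indeed, if $u_i>C$ then $u+\tilde n^{(i)}>0$, and if $u_1>C$ and $u_i\geq\delta$ then $u+\tilde s^{(i)}>0$.
Both $\tilde n^{(i)}$ and $\tilde s^{(i)}$ have negative $\tilde w$-value, so we get (a) and (b). For (c), take
$z\in(b+M)\cap(0,C]^d$. The point $(z,\ell(z)-A)$ of $\tilde M$ has $\tilde w$-value $w(z)-\lambda<0$. Its first
$d$ coordinates are positive and its last one is greater than $-A-dC$. So adding it to a vector of the orthant
which violates (c) gives a positive vector.

\smallskip
\noindent\emph{Step 5: condition (G3).}
Let $\zeta=\tilde m+j\tilde b=(z,t)$ be a weak tie, so that $\zeta^+$ and $\zeta^-$ satisfy (a), (b) and (c).
Changing the sign of $\zeta$, we may assume $j\geq0$. It suffices to show that $j=0$ and that $m$ is a weak tie
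of $(M,w)$.

Suppose that $j\geq1$. By (a) we have $|z_i|\leq C$ for $2\leq i\leq d$, and by (\ref{e point}) we have
$w(z)=j\lambda$. Hence $|z_1-j\lambda|\leq dC$. This gives $z_1>C$ and $\ell(z)\leq j\lambda+2dC$. If $j\geq2$, then
$$-t\geq j(A-\lambda)-2dC\geq2A-2\lambda-2dC>A+dC,$$
which contradicts (c) for $\zeta^-$. So $j=1$ and $w(m)=-1$. By (b) for $\zeta^+$, we have
$m_i=z_i+\delta<2\delta$ for $2\leq i\leq d$. By (\ref{e delta}) applied to $-m$, some coordinate of $m$ is greater
than $2\delta$, and it must be $m_1$. Now the coordinates of $\zeta^+-\tilde b$ are
$$z_1-T=m_1,\qquad z_i^++\delta\quad(2\leq i\leq d),\qquad t^++A-\ell(b).$$
They are all positive, and $\tilde w(-\tilde b)=-1$. This contradicts $\zeta^+\in\Gamma(\tilde M,\tilde w)$.

Therefore $j=0$, so that $w(m)=0$ and $t=(1+\kappa)m_1$. Suppose that $m^++n>0$ for some $n\in M$ with $w(n)<0$.
The last coordinate of $\zeta^++\tilde n$ is
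$$(1+\kappa)(m_1^++n_1)-w(n)>0.$$
Thus $\zeta^++\tilde n>0$, which is again a contradiction. So $m$ is a weak tie of $(M,w)$.
\end{proof}

Lemma \ref{l seed} and proposition \ref{p induction} give the result of this section.

\begin{teo}\label{t good}
Good pairs exist in every dimension $d\geq3$.
\end{teo}

\begin{rem}
The induction cannot start in dimension two, so it gives no counterexample in dimension three. Indeed, for $d=2$
and $w$ primitive, (G2) says that the segment $\sigma\cap\{w=1\}$ lies between two consecutive points of $M$ on
the line $w=1$. These points form a basis of $M$, and the dual basis violates (G1).
\end{rem}


\section{\large Counting singularities}

In this section we deduce theorem \ref{t almost all} from theorem \ref{t good}. Let
$\mathcal L=SL(d,\R)/SL(d,\Z)$ be the space of lattices of covolume one in $\R^d$, with its invariant probability
measure $\mu$. We use two known theorems.
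\begin{itemize}
\item[(E1)](Moore, \cite{Mo}.) An element of $SL(d,\R)$ which generates an unbounded subgroup acts ergodically
on $(\mathcal L,\mu)$.
\item[(E2)](Equidistribution of Hecke points, \cite{COU}, \cite{GoM}.) For a prime $r$, let $\mu_r$ be the uniform
probability measure on the lattices $r^{-1/d}M$, where $M\subset\Z^d$ has index $r$. Then $\mu_r$ converges
weakly to $\mu$ as $r\rightarrow\infty$. In particular, $\liminf\mu_r(U)\geq\mu(U)$ for every open set $U$.
\end{itemize}

\begin{lem}\label{l ergodic}
Let $d\geq3$. For $\mu$-almost every $M\in\mathcal L$ there are infinitely many $w$ such that $(M,w)$ is good.
\end{lem}
\begin{proof}
For $c>1$, let $V$ be the set of $M\in\mathcal L$ which belong to a good pair $(M,w)$ with $c^{-1}<w_1<c$. It is
open by lemma \ref{l open}. By theorem \ref{t good} and a rescaling, we can fix $c$ so that $V$ is nonempty, and
then $\mu(V)>0$. Let $D=\operatorname{diag}(c^2,c^{-2},1,\ldots,1)$. By (E1) and the ergodic theorem, almost every
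$M$ satisfies $D^nM\in V$ for infinitely many $n$. If $(D^nM,w)$ is good with $c^{-1}<w_1<c$, then $(M,D^nw)$ is
good and the first coordinate of $D^nw$ lies in $(c^{2n-1},c^{2n+1})$. These intervals are disjoint.
\end{proof}

\begin{proof}[Proof of theorem \ref{t almost all}]
For $B>0$, let $U_B$ be the set of $M\in\mathcal L$ which belong to at least $h$ good pairs $(M,w)$ with
$w_1+\cdots+w_d<B$. It is open by lemma \ref{l open}, and $\mu(U_B)\rightarrow1$ as $B\rightarrow\infty$ by lemma
\ref{l ergodic}. Given $\eta>0$, fix $B$ with $\mu(U_B)>1-\eta$.

The sublattices of index $r$ in $\Z^d$ are the $M_a=\{m\mid a(m)\equiv0\ (\mathrm{mod}\ r)\}$, one for each point
$a\in\mathbb P^{d-1}(\mathbb F_r)$. The proportion of points with no zero coordinate tends to $1$, and each of
them has $r-1$ representatives in $\{1,\ldots,r-1\}^d$. By (E2), for large $r$ we have $r^{-1/d}M_a\in U_B$ for a
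proportion at least $1-2\eta$ of the vectors $a\in\{1,\ldots,r-1\}^d$.

For such an $a$, there are $h$ good pairs $(M_a,w)$ with $w_1+\cdots+w_d<Br^{-1/d}$. The lattice $M_a$ defines the
singularity of type $\frac1r(a_1,\ldots,a_d)$, and the $e_i$ are primitive in its dual. By (G1) and proposition
\ref{p essential}, the $E_w$ are $h$ distinct essential divisors. By (G3) and lemma \ref{l center}, their centers
on $Y$ have dimension at most two. Their discrepancies are less than $-1+Br^{-1/d}$, which is less than
$-1+\varepsilon$ for large $r$.
\end{proof}


\section{\large Moduli of $G$-constellations}

In this section we prove theorem \ref{t moduli}. We return to the notation of Section 1 and assume that the index
of $M$ in $\Z^d$ is invertible in $\K$. Let $E_w$ be an essential divisor. By proposition \ref{p essential}, $w$ is
irreducible and different from the $e_i$. Hence $w$ is primitive and $0\leq w_i<1$ for all $i$.

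For a basis $f=(f_1,\ldots,f_d)$ of $\Z^d$ and a number $L>0$, let $Q(L,f)$ be the graph with vertex set
$\{u\in\Z^d\mid0\leq w(u)<L\}$, in which two vertices are joined when they differ by some $\pm f_j$. The main
point is that $Q(1,e)$ is connected, where $e$ is the standard basis. We prove it with a subtraction algorithm on
lattice vectors directed by a rational linear form, a technique used for Nash blowups in \cite{D}. On the values
of $w$, our algorithm is the one that extends the theorem of Fine and Wilf to several periods (\cite{CMR},
\cite{TZ}).

A \emph{state} is a pair $(L,f)$ such that the vector $a=(w(f_1),\ldots,w(f_d))$ satisfies $0\leq a_j<L$ for all
$j$. We say that it is \emph{irreducible} if the only $\alpha\in\Z a+L\Z^d$ with $0\leq\alpha\leq a$ are $0$ and
$a$. One step of the algorithm is as follows:
\begin{itemize}
\item[(A1)]Choose $i$ such that $a_i$ is the smallest positive coordinate of $a$, and let
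$J=\{j\neq i\mid a_j>0\}$.
\item[(A2)]Put $L'=L-a_i$, $f'_j=f_j-f_i$ for $j\in J$, and $f'_j=f_j$ for $j\notin J$.
\end{itemize}
We write $a'_j=w(f'_j)$.

\begin{lem}\label{l step connected}
If $2a_i\leq L$ and $Q(L',f')$ is connected, then $Q(L,f)$ is connected.
\end{lem}
\begin{proof}
A vertex $u$ of $Q(L,f)$ with $w(u)\geq L'$ is joined to $u-f_i$, which is a vertex of $Q(L',f')$ because
$L'\geq a_i$. An edge of $Q(L',f')$ in the direction $f'_j$ with $j\notin J$ is an edge of $Q(L,f)$. If $j\in J$,
the ends $u$ and $u'=u+f'_j$ of an edge of $Q(L',f')$ are both joined in $Q(L,f)$ to $u+f_j=u'+f_i$, whose
$w$-value lies in $[0,L)$.
\end{proof}

\begin{lem}\label{l step irreducible}
If $(L,f)$ is an irreducible state and $2a_i<L$, then $(L',f')$ is an irreducible state.
\end{lem}
\begin{proof}
We have $0\leq a'_j<L'$ for all $j$, so $(L',f')$ is a state. Define a linear map $\Psi:\R^d\rightarrow\R^d$ by
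$$\Psi(\alpha)_j=\frac{L\alpha_j+(L-a_j)\alpha_i}{L'}\ \text{ for }j\in J,\qquad
\Psi(\alpha)_j=\alpha_j\ \text{ for }j\notin J.$$
It is injective and its matrix has nonnegative entries. Let $\alpha=ka'-L'n$ with $k\in\Z$ and $n\in\Z^d$.
Substituting, we find
$$
\Psi(\alpha)_j=
\begin{cases}
(k+n_i)a_i-n_iL&\text{if }j=i,\\
(k+n_i)a_j-(n_i+n_j)L&\text{if }j\in J.
\end{cases}
$$
In particular $\Psi(a')=a$. Suppose now that $0\leq\alpha\leq a'$. For the remaining indices we have
$a_j=\alpha_j=0$, so $\Psi(\alpha)\in\Z a+L\Z^d$. Since $0\leq\Psi(\alpha)\leq a$, the vector $\Psi(\alpha)$ is
$0$ or $a$. Hence $\alpha$ is $0$ or $a'$.
\end{proof}

\begin{pro}\label{p connected}
The graph $Q(1,e)$ is connected.
\end{pro}
\begin{proof}
The state $(1,e)$ is irreducible because $\Z w+\Z^d\subset N$. Apply the algorithm as long as $2a_i<L$. The number
$L$ decreases and stays a positive multiple of $1/|G|$, so the process ends. By lemma \ref{l step irreducible}, it
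ends at an irreducible state $(L,f)$ in which all positive $a_j$ lie in $[L/2,L)$.

Put $\alpha_j=2a_j-L$ if $a_j>0$, and $\alpha_j=0$ otherwise. Then $\alpha\in\Z a+L\Z^d$, $0\leq\alpha\leq a$ and
$\alpha\neq a$. Hence $\alpha=0$, that is, all positive $a_j$ equal $L/2$. One more step gives $a'_i=L'$ and
$a'_j=0$ for $j\neq i$. The vertex set of $Q(L',f')$ is then $\bigoplus_{j\neq i}\Z f'_j$, so this graph is
connected. We conclude by applying lemma \ref{l step connected} to each step.
\end{proof}

We recall the moduli spaces. A \emph{$G$-constellation} is a $P$-module $F=\bigoplus F_\chi$, graded by $\Z^d/M$,
with $\dim F_\chi=1$ for all $\chi$. Let $\theta:\Z^d/M\rightarrow\Q$ have sum zero. Then $F$ is
\emph{$\theta$-stable} if $\sum_{\chi\in\Sigma}\theta(\chi)>0$ for every nonempty proper subset $\Sigma$ such that
$\bigoplus_{\chi\in\Sigma}F_\chi$ is a submodule. We call $\theta$ \emph{generic} if its sum over every nonempty
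proper subset is nonzero. In that case there is a fine moduli space $\mathcal M_\theta$ of $\theta$-stable
$G$-constellations (\cite{Ki}, \cite{CI}). It carries line bundles $\mathcal R_\chi$ and maps
$x_i:\mathcal R_\chi\rightarrow\mathcal R_{\chi+e_i}$. The closure $Y_\theta$ of the locus of $G$-orbits in
$(\K^*)^d$ is an irreducible component, projective and birational over $X$ (\cite{CMT1}).

\begin{proof}[Proof of theorem \ref{t moduli}]
Since $w(M)=\Z$, each class $\chi$ contains a vector $u_\chi\in\Z^d$ with $0\leq w(u_\chi)<1$. Put
$$m_{\chi,i}=u_\chi+e_i-u_{\chi+e_i}\in M.$$
The integer $w(m_{\chi,i})$ is greater than $-1$, so it is nonnegative. Let $\mathcal O\subset\K(X)$ be the
valuation ring of $\nu_w$. Since $x_i\,x^{u_\chi}=x^{m_{\chi,i}}x^{u_{\chi+e_i}}$, the module
$$\mathcal F=\bigoplus_\chi\mathcal O\,x^{u_\chi}\subset\K(x_1,\ldots,x_d)$$
is a family of $G$-constellations over $\Spec\mathcal O$ whose generic fiber is the generic orbit. It is
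Logvinenko's canonical family (\cite{Lo}) at the divisor $E_w$.

Draw an arrow $\chi\rightarrow\chi+e_i$ whenever $w(m_{\chi,i})=0$. These arrows correspond to the multiplication
maps which are nonzero on the special fiber of $\mathcal F$. A vertex $u\in\chi$ of $Q(1,e)$ can be written
$u=u_\chi+m_u$ with $m_u\in M\cap w^\perp$. For an edge from $u$ to $u+e_i$ we have
\begin{equation}\label{e edge}
m_{\chi,i}=m_{u+e_i}-m_u,
\end{equation}
so this edge maps to an arrow. By proposition \ref{p connected}, the arrows form a connected graph on $\Z^d/M$.

Let $\theta(\chi)$ be the number of arrows ending at $\chi$ minus the number of arrows starting at $\chi$. Suppose
that a nonempty proper subset $\Sigma$ defines a submodule of the special fiber. Then no arrow leaves $\Sigma$, so
$\sum_{\chi\in\Sigma}\theta(\chi)$ is the number of arrows entering $\Sigma$. This number is positive by
connectedness. Hence the special fiber is $\theta$-stable, and it remains so after a small perturbation that makes
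$\theta$ generic. The generic fiber is stable for every $\theta$. We obtain a morphism
$\Spec\mathcal O\rightarrow Y_\theta$, and the image $y$ of the closed point is the generic point of the center
of $E_w$.

Let $m\in M\cap w^\perp$. By proposition \ref{p connected} there is a path from $0$ to $m$ in $Q(1,e)$, and it
maps to a closed walk along the arrows. The maps $\mathcal R_\chi\rightarrow\mathcal R_{\chi+e_i}$ which
correspond to arrows are isomorphisms near $y$. Composing them and their inverses along the walk gives a unit of
the local ring of $Y_\theta$ at $y$. By (\ref{e edge}), this unit is $x^m$. So the residue field of $y$ contains
the residues of all these monomials. They generate the residue field of $\nu_w$, which has transcendence degree
$d-1$ over $\K$. Therefore $E_w$ appears on $Y_\theta$.
\end{proof}

The parameter $\theta$ in this proof depends on the divisor. We do not know whether, in every dimension, one
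$\theta$ can serve for all essential divisors at once. We also do not know whether, for $d\geq4$, the center on
$Y$ of an essential divisor can be a curve or a point.


\end{document}
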